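\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

\title[A short proof of Sobolev regularity for mixed problems]
{A short proof of higher Sobolev regularity for mixed local and nonlocal equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B65, 35J92, 35R11}
\keywords{Second-order estimates; mixed local and nonlocal equations; domain variations}

\begin{abstract}
We give a short proof of the interior Sobolev estimates of Fang, Li and Zhang for locally bounded weak solutions of $-\Delta_pu+(-\Delta_q)^su=0$ with $sq<p\le q$. The solution is compared with its composition with the diffeomorphism $x\mapsto x+\eta(x)h$. This gives one energy estimate, valid for all $p>1$, from which all three of their theorems follow. It also shows that $|\nabla u|^{\frac{\gamma-2}{2}}\nabla u\in W^{1,2}_{\rm loc}$ for every $\gamma\ge p$, and it requires no Lipschitz bound when $p\le2$.
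\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Let $\Omega$ be a bounded domain in $\mathbb{R}^n$, $n\ge2$. This note concerns the differentiability of the gradient of solutions to
\begin{align}
\label{main}
-\Delta_pu+(-\Delta_q)^su=0\quad\text{in }\Omega,
\end{align}
under the standing assumptions
$$
0<s<1,\qquad 1<p\le q<\infty,\qquad sq<p.
$$
The two operators are $\Delta_pu=\mathrm{div}(|\nabla u|^{p-2}\nabla u)$ and
$$
(-\Delta_q)^su(x)=2\,\mathrm{P.V.}\int_{\mathbb{R}^n}\frac{|u(x)-u(y)|^{q-2}(u(x)-u(y))}{|x-y|^{n+sq}}\,dy.
$$
For $p=q=2$, the solutions are the harmonic functions of a diffusion with jumps.

\subsection{Overview of related results}

For $p$-harmonic functions, it is classical that $|\nabla u|^{\frac{p-2}{2}}\nabla u\in W^{1,2}_{\rm loc}$ if $p\ge2$ \cite{U77,BI87}, and that $u\in W^{2,2}_{\rm loc}$ if $p\le2$ \cite{MW88}. Other powers of the gradient are treated in \cite{DPZZ20}.

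For the fractional $p$-Laplacian, Brasco and Lindgren \cite{BL17} obtained higher differentiability from difference quotients. Brasco, Lindgren and Schikorra \cite{BLS18} tested the equation with powers of the increments, in the spirit of Moser's iteration. Increments of the solution far from the ball under consideration are a recurring obstacle in this method. Diening et al.\ \cite{DKLN} deal with them by localizing the equation, and B\"ogelein et al.\ \cite{BDL1,BDL2} by tail estimates for finite differences.

For mixed equations with $p=q$, the De Giorgi--Nash--Moser theory is due to Garain and Kinnunen \cite{GK22}, and Garain and Lindgren \cite{GL23} adapted the scheme of \cite{BLS18}. De Filippis and Mingione \cite{DM24} proved H\"older continuity of the gradient when $p>sq$; see \cite{AB26} for systems with quadratic growth.

The Sobolev regularity considered here was established by Fang, Li and Zhang \cite{FLZ}, and theirs is the only earlier proof known to us. It treats $p\ge2$ and $p\le2$ separately and uses four energy estimates. These draw on algebraic inequalities and tail estimates from \cite{BLS18,GL23,BDL1,BDL2}. For $p\le2$, the proof of $W^{2,2}$ regularity also needs a Lipschitz bound and a discrete integration by parts in $\mathbb{R}^{2n}$. Fractional differentiability is obtained from an embedding theorem for second differences.

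\subsection{Main results}

For a ball $B_R=B_R(x_0)$ we use the quantity
$$
\mathfrak{M}_R=\|u\|_{L^\infty(B_R)}+\left(R^{sq}\int_{\mathbb{R}^n\setminus B_R}\frac{|u(y)|^{q-1}}{|y-x_0|^{n+sq}}\,dy\right)^{\frac1{q-1}}.
$$
In the three theorems below, $u$ is a locally bounded weak solution of \eqref{main} and $B_R\subset\subset\Omega$. We begin with the second-order estimates.

\begin{theorem}
\label{th1}
The following hold with $C=C(n,s,p,q,R)$.
\begin{itemize}
\item[(i)] For every $p>1$, we have $|\nabla u|^{\frac{p-2}{2}}\nabla u\in W^{1,2}_{\rm loc}(\Omega;\mathbb{R}^n)$ and
$$
\int_{B_{R/2}}\left|\nabla\left(|\nabla u|^{\frac{p-2}{2}}\nabla u\right)\right|^2dx\le C\left(1+\mathfrak{M}_R+\|\nabla u\|_{L^p(B_R)}\right)^q.
$$
\item[(ii)] If $p\le2$ and $\nabla u\in L^\infty_{\rm loc}(\Omega;\mathbb{R}^n)$, then $u\in W^{2,2}_{\rm loc}(\Omega)$ and
$$
\int_{B_{R/2}}|D^2u|^2\,dx\le C\left(1+\mathfrak{M}_R+\|\nabla u\|_{L^\infty(B_R)}\right)^{2+q-p}.
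$$
\end{itemize}
\end{theorem}

The second theorem gives higher integrability, together with a weighted form of the estimate in (i).

\begin{theorem}
\label{th2}
For every $\gamma\in[p,\infty)$, we have $u\in W^{1,\gamma}_{\rm loc}(\Omega)$ and $|\nabla u|^{\frac{\gamma-2}{2}}\nabla u\in W^{1,2}_{\rm loc}(\Omega;\mathbb{R}^n)$. With $C=C(n,s,p,q,\gamma,R)$,
\begin{align}
\label{weighted}
\int_{B_{R/2}}\left|\nabla\left(|\nabla u|^{\frac{\gamma-2}{2}}\nabla u\right)\right|^2dx\le C\left(1+\mathfrak{M}_R+\|\nabla u\|_{L^\gamma(B_R)}\right)^{\gamma+q-p}.
\end{align}
\end{theorem}

The choice $\gamma=2$ shows that Theorem \ref{th1}(ii) remains true without the Lipschitz hypothesis, with the $L^2$ norm of $\nabla u$ on the right. Another consequence of \eqref{weighted} is the fractional differentiability of $\nabla u$.

\begin{theorem}
\label{th3}
Let $\max\{p,2\}\le\gamma<\infty$ and $0<\alpha<\frac2\gamma$. Then $u\in W^{1+\alpha,\gamma}_{\rm loc}(\Omega)$ and, with $C=C(n,s,p,q,\gamma,\alpha,R)$,
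$$
[\nabla u]^\gamma_{W^{\alpha,\gamma}(B_{R/2})}\le C\left(1+\mathfrak{M}_R+\|\nabla u\|_{L^\gamma(B_R)}\right)^{\gamma+q-p}.
$$
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1, 1.2 and 1.3 of \cite{FLZ}, respectively. Where the right-hand side in \cite{FLZ} is taken on $B_{2R}$, apply ours with $2R$ in place of $R$. For $p\le2$, the estimates there involve $\|\nabla u\|_{L^\infty}$ and the power $\gamma+2(q-p)$, with $\gamma=2$ in the first theorem. They follow from ours because $q\ge p$. The range $\gamma\ge\max\{p,2\}$ is the same as in \cite{FLZ}; see the abstract and Lemma 3.2 there. Estimate \eqref{weighted} is in \cite{FLZ} only for $\gamma=p\ge2$.
\end{remark}

The simplification comes from putting the cut-off function $\eta$ inside the argument of $u$. We compare $u$ with
$$
v(x)=u(x+\eta(x)h).
$$
A change of variables shows that $v$ solves \eqref{main} up to factors $1+O(|h|)$ in the local flux and in the kernel. Since $v-u$ has compact support, it is a test function as it stands. Thus no commutator with $\eta$ has to be estimated, and $u$ is never translated outside the ball. Young's inequality turns the errors into $O(|h|^2)$, in the same way for both operators and for all exponents.

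This deformation is not new. Savin and Valdinoci \cite{SV1,SV2} used it to compare energies in rigidity problems, and it was applied directly to nonlocal double integrals in \cite{CSV19,B17}. Difference quotients based on inner variations are also known in elasticity; see \cite{NK08,KS12}. A close relative is Savar\'e's localized translation $\eta\,u(\cdot+h)+(1-\eta)u$ \cite{S98}, which is used for fractional operators in \cite{BN23,BDR26}. Testing with a power of the increment follows \cite{BLS18,GL23,FLZ}. Our contribution is to combine these devices into a single estimate for \eqref{main}.

Section \ref{sec2} fixes the notation and proves two elementary lemmas. The energy estimate and the three theorems are proved in Section \ref{sec3}. No regularity result for \eqref{main}, or for either of its two operators, is used.

\section{Preliminaries}
\label{sec2}

The letters $c$ and $C$ stand for positive constants, depending only on the parameters listed in the statement being proved. For a function $f$ and $h\in\mathbb{R}^n$, put
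$$
\delta_hf(x)=f(x+h)-f(x),\qquad \bar f(x,y)=f(x)-f(y),\qquad d\mu=\frac{dx\,dy}{|x-y|^{n+sq}}.
$$
The Gagliardo seminorm on a ball $B$ is given by
$$
[f]^\gamma_{W^{\alpha,\gamma}(B)}=\int_B\int_B\frac{|f(x)-f(y)|^\gamma}{|x-y|^{n+\alpha\gamma}}\,dx\,dy.
$$
We write $u\in L^{q-1}_{sq}(\mathbb{R}^n)$ if $|u|^{q-1}(1+|x|)^{-n-sq}$ is integrable. For $r>1$ and a number or vector $a$, let
$$
J_r(a)=|a|^{r-2}a,\qquad V_r(a)=|a|^{\frac{r-2}{2}}a,\qquad J_r(0)=V_r(0)=0.
$$
A zeroth power is always read as $1$.

\begin{definition}
A function $u\in W^{1,p}_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega)\cap L^{q-1}_{sq}(\mathbb{R}^n)$ is a locally bounded weak solution of \eqref{main} if
\begin{align}
\label{weak}
\int_\Omega J_p(\nabla u)\cdot\nabla\varphi\,dx+\iint_{\mathbb{R}^n\times\mathbb{R}^n}J_q(\bar u)\,\bar\varphi\,d\mu=0
\end{align}
for all bounded $\varphi\in W^{1,p}(\mathbb{R}^n)$ with compact support in $\Omega$.
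\end{definition}

The definition in \cite{FLZ} also admits unbounded test functions, which we shall not need.

We recall the standard equivalences
\begin{align}
\label{mono}
(J_r(a)-J_r(b))\cdot(a-b)\simeq(|a|+|b|)^{r-2}|a-b|^2\simeq|V_r(a)-V_r(b)|^2.
\end{align}
They hold for $r>1$ and $a,b\in\mathbb{R}^d$, with constants depending only on $r$ and $d$; see, for example, \cite{DE08}. The middle term is read as $0$ if $a=b=0$. The first lemma says that a relative error $\tau$ in $J_r(a)$ costs only $\tau^2$.

\begin{lemma}
\label{alg}
Let $r>1$, $\tau\ge0$, and let $a,b,A\in\mathbb{R}^d$ satisfy $|A-J_r(a)|\le\tau|a|^{r-1}$. Then, with $c,C$ depending only on $r$ and $d$,
$$
(A-J_r(b))\cdot(a-b)\ge c\,|V_r(a)-V_r(b)|^2-C\tau^2(|a|^r+|b|^r).
$$
\end{lemma}

\begin{proof}
By Young's inequality,
\begin{align*}
|(A-J_r(a))\cdot(a-b)|&\le\tau(|a|+|b|)^{r-1}|a-b|\\
&\le\varepsilon(|a|+|b|)^{r-2}|a-b|^2+\varepsilon^{-1}\tau^2(|a|+|b|)^r.
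\end{align*}
Take $\varepsilon$ small and use \eqref{mono}.
\end{proof}

The second lemma is a form of the usual embedding of first-order Sobolev spaces into fractional ones.

\begin{lemma}
\label{emb}
Let $1\le r\le\ell<\infty$, $0<\sigma<r$, $B=B_R$ and $f\in W^{1,\ell}(B)$. Then
$$
\left\|\int_B\frac{|f(\cdot)-f(y)|^r}{|\cdot-y|^{n+\sigma}}\,dy\right\|_{L^{\ell/r}(B)}\le C(n,r,\sigma,R)\,\|\nabla f\|^r_{L^\ell(B)}.
$$
\end{lemma}

\begin{proof}
As $B$ is convex, $\|\delta_hf\|_{L^\ell(B\cap(B-h))}\le|h|\,\|\nabla f\|_{L^\ell(B)}$. Substitute $y=x+h$ and apply Minkowski's integral inequality. The left-hand side is then at most
$$
\|\nabla f\|^r_{L^\ell(B)}\int_{\{|h|<2R\}}|h|^{r-\sigma-n}\,dh,
$$
and the last integral is finite.
\end{proof}

Let $\gamma\ge p$ and let $f\in W^{1,\gamma}(B)$ be bounded. Then $|\bar f|^q\le(2\|f\|_{L^\infty(B)})^{q-p}|\bar f|^p$ on $B\times B$. Lemma \ref{emb} with $(r,\ell,\sigma)=(p,\gamma,sq)$ therefore gives
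\begin{align}
\label{G}
\|G_f\|_{L^{\gamma/p}(B)}\le C\|f\|_{L^\infty(B)}^{q-p}\|\nabla f\|_{L^\gamma(B)}^p,
\qquad G_f(x):=\int_B\frac{|f(x)-f(y)|^q}{|x-y|^{n+sq}}\,dy.
\end{align}

\section{Higher regularity in the full range $p>1$}
\label{sec3}

From now on $u$ is a locally bounded weak solution of \eqref{main}, $B=B_R(x_0)\subset\subset\Omega$, and
$$
F=V_p(\nabla u)\in L^2_{\rm loc}(\Omega;\mathbb{R}^n).
$$

\subsection{Second-order regularity}

The equation is used only in the next lemma. For Theorem \ref{th1}, the case $m=0$ suffices.

\begin{lemma}[Energy estimate]
\label{energy}
Let $\gamma\ge p$ and suppose that $u\in W^{1,\gamma}(B)$. Set
$$
m=\gamma-p,\qquad K=1+\mathfrak{M}_R+\|\nabla u\|_{L^\gamma(B)}.
$$
Then, for $|h|\le R/10$ and with $C=C(n,s,p,q,\gamma,R)$,
\begin{align}
\label{key}
\int_{B_{R/2}}|\delta_hu|^m|\delta_hF|^2\,dx\le C|h|^{m+2}K^{m+q}.
\end{align}
\end{lemma}

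\begin{proof}
\textbf{Step 1: The deformation.}
Fix $\eta\in C_0^\infty(B_{3R/4};[0,1])$ with $\eta=1$ in $B_{R/2}$ and $|\nabla\eta|\le5/R$. Define
$$
\Phi(x)=x+\eta(x)h,\qquad v=u\circ\Phi,\qquad w=v-u.
$$
The map $x\mapsto\eta(x)h$ has Lipschitz constant at most $5|h|/R\le\frac12$. Hence $\Phi$ is a diffeomorphism of $\mathbb{R}^n$, with Jacobian $j=1+h\cdot\nabla\eta\in[\frac12,\frac32]$. It is the identity outside $B_{3R/4}$, so it maps $B$ onto $B$, and $w=0$ outside $B_{3R/4}$. Changing variables, we get
\begin{align}
\label{bounds}
\|v\|_{L^\infty(B)}\le K,\qquad\|\nabla v\|_{L^\gamma(B)}\le CK,\qquad\|w\|_{L^\gamma(B)}\le C|h|K.
\end{align}
For the last bound, approximate $u$ by smooth functions in $W^{1,\gamma}(B)$ and write
$$
w(x)=\int_0^1\eta(x)\,h\cdot\nabla u(x+t\eta(x)h)\,dt;
$$
each map $x\mapsto x+t\eta(x)h$ is a diffeomorphism of $B$ with Jacobian at least $\frac12$.

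If $x\in B_{3R/4}$ and $y\notin B$, then $v(y)=u(y)$ and $|x-y|\ge\frac14|y-x_0|$. By the definition of $\mathfrak{M}_R$,
\begin{align}
\label{tail}
\int_{\mathbb{R}^n\setminus B}\frac{|\bar u(x,y)|^{q-1}+|\bar v(x,y)|^{q-1}}{|x-y|^{n+sq}}\,dy\le CK^{q-1}\quad\text{for a.e. }x\in B_{3R/4}.
\end{align}

\smallskip
\noindent\textbf{Step 2: The equation for $v$.}
Let $\varphi=|w|^mw$. Since $w$ is bounded, both $\varphi$ and $\varphi\circ\Phi^{-1}$ are admissible in \eqref{weak}. All double integrals below converge absolutely, by \eqref{G}, H\"older's inequality and \eqref{tail}.

Test \eqref{weak} with $\varphi\circ\Phi^{-1}$ and replace the variables $x,y$ by $\Phi(x),\Phi(y)$. With $P=(D\Phi)^{-T}$ we have $(\nabla u)\circ\Phi=P\nabla v$, and the result is
\begin{align}
\label{weakv}
\int_BA\cdot\nabla\varphi\,dx+\iint_{\mathbb{R}^n\times\mathbb{R}^n}k\,J_q(\bar v)\,\bar\varphi\,d\mu=0,
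\end{align}
where
$$
A=j\,P^TJ_p(P\nabla v),\qquad k(x,y)=j(x)j(y)\left(\frac{|x-y|}{|\Phi(x)-\Phi(y)|}\right)^{n+sq}.
$$
Uniformly in $x\ne y$, we have
$$
j=1+O(|h|),\qquad P=I+O(|h|),\qquad\frac{|\Phi(x)-\Phi(y)|}{|x-y|}=1+O(|h|).
$$
The last ratio lies in $[\frac12,2]$, and so does $|P\xi|/|\xi|$ for $\xi\ne0$. Since $P^TJ_p(P\xi)=(|P\xi|/|\xi|)^{p-2}P^TP\,J_p(\xi)$, it follows that
\begin{align}
\label{close}
|A-J_p(\nabla v)|\le C|h|\,|\nabla v|^{p-1},\qquad|k-1|\le C|h|.
\end{align}

\smallskip
\noindent\textbf{Step 3: Comparison.}
The function $E=(kJ_q(\bar v)-J_q(\bar u))\bar\varphi$ is symmetric in $(x,y)$. Subtracting \eqref{weak} from \eqref{weakv} thus gives
\begin{align}
\label{sum}
0&=\int_B(A-J_p(\nabla u))\cdot\nabla\varphi\,dx+\iint_{B\times B}E\,d\mu+2\iint_{B\times(\mathbb{R}^n\setminus B)}E\,d\mu\nonumber\\
&=:I_1+I_2+2I_3.
\end{align}
By the chain rule, $\nabla\varphi=(m+1)|w|^m(\nabla v-\nabla u)$. By the mean value theorem,
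$$
\bar\varphi=\theta\,(\bar v-\bar u)\quad\text{with}\quad0\le\theta(x,y)\le(m+1)\left(|w(x)|^m+|w(y)|^m\right).
$$
In view of \eqref{close}, Lemma \ref{alg} with $r=p$, $a=\nabla v$, $b=\nabla u$ yields
$$
I_1\ge c\int_B|w|^m|V_p(\nabla v)-F|^2\,dx-C|h|^2\int_B|w|^m\left(|\nabla u|^p+|\nabla v|^p\right)dx.
$$
The same lemma with $r=q$, $a=\bar v$, $b=\bar u$, and $kJ_q(\bar v)$ in the role of $A$, yields
$$
I_2\ge-C|h|^2\iint_{B\times B}\theta\left(|\bar u|^q+|\bar v|^q\right)d\mu\ge-C|h|^2\int_B|w|^m(G_u+G_v)\,dx.
$$
Finally, $E\ge(k-1)J_q(\bar v)\bar\varphi$, because $J_q$ is increasing and $\theta\ge0$. For $y\notin B$ we have $|\bar\varphi(x,y)|=|w(x)|^{m+1}$, which vanishes unless $x\in B_{3R/4}$. So \eqref{close} and \eqref{tail} give
$$
I_3\ge-C|h|K^{q-1}\int_B|w|^{m+1}\,dx.
$$

Put $H=|\nabla u|^p+|\nabla v|^p+G_u+G_v$. By \eqref{G}, \eqref{bounds} and $K\ge1$, we have $\|H\|_{L^{\gamma/p}(B)}\le CK^q$. Insert the three lower bounds into \eqref{sum} and apply H\"older's inequality, noting that $\frac m\gamma+\frac p\gamma=1$ and $m+1<\gamma$:
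\begin{align*}
\int_B|w|^m|V_p(\nabla v)-F|^2\,dx
&\le C|h|^2\|w\|_{L^\gamma(B)}^m\|H\|_{L^{\gamma/p}(B)}+C|h|K^{q-1}\|w\|_{L^\gamma(B)}^{m+1}\\
&\le C|h|^{m+2}K^{m+q}.
\end{align*}
In $B_{R/2}$ we have $w=\delta_hu$ and $V_p(\nabla v)-F=\delta_hF$, so \eqref{key} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
For $\gamma=p$, Lemma \ref{energy} reads
$$
\int_{B_{R/2}}|\delta_hF|^2\,dx\le C|h|^2\left(1+\mathfrak{M}_R+\|\nabla u\|_{L^p(B)}\right)^q.
$$
A function whose difference quotients are bounded in $L^2$ has weak derivatives obeying the same bound \cite[Section 7.11]{GT}. This proves (i). If $p\le2$, then \eqref{mono} gives
$$
|\delta_h\nabla u|^2\le C\|\nabla u\|_{L^\infty(B)}^{2-p}|\delta_hF|^2\quad\text{a.e. in }B_{R/2},
$$
and (ii) follows in the same way.
\end{proof}

\subsection{Higher integrability and weighted estimates}

We now let $h\to0$ in \eqref{key} and average over the direction of $h$.

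\begin{proof}[Proof of Theorem \ref{th2}]
Assume first that $u\in W^{1,\gamma}_{\rm loc}(\Omega)$ for some $\gamma\ge p$, and let $m,K$ be as in Lemma \ref{energy}. Fix a unit vector $e$. Since $u\in W^{1,p}_{\rm loc}$ and $F\in W^{1,2}_{\rm loc}$, along some sequence $t\to0$ the quotients $\delta_{te}u/t$ and $\delta_{te}F/t$ converge a.e.\ in $B_{R/2}$ to $\nabla u\cdot e$ and $(\nabla F)e$. By \eqref{key} and Fatou's lemma,
\begin{align}
\label{dir}
\int_{B_{R/2}}|\nabla u\cdot e|^m|(\nabla F)e|^2\,dx\le CK^{m+q}.
\end{align}
For every $\xi\in\mathbb{R}^n$ and every $n\times n$ matrix $X$,
$$
\int_{\mathbb{S}^{n-1}}|\xi\cdot e|^m|Xe|^2\,de\ge c(n,m)\,|\xi|^m|X|^2.
$$
Indeed, by homogeneity it suffices to consider the compact set $|\xi|=|X|=1$. There the integral is continuous, and it is positive because the integrand is positive outside two proper subspaces. Integrating \eqref{dir} over $e$, we obtain
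\begin{align}
\label{avg}
\int_{B_{R/2}}|\nabla u|^m|\nabla F|^2\,dx\le CK^{m+q}.
\end{align}

Now $V_\gamma(\nabla u)=|F|^{m/p}F$ belongs to $L^2(B)$, and $z\mapsto|z|^{m/p}z$ is a $C^1$ map. Hence $V_\gamma(\nabla u)$, like $F$, has a representative that is locally absolutely continuous on almost every line parallel to a coordinate axis. Its partial derivatives satisfy
$$
|\nabla(V_\gamma(\nabla u))|^2\le C|F|^{2m/p}|\nabla F|^2=C|\nabla u|^m|\nabla F|^2.
$$
By \eqref{avg}, we conclude that $V_\gamma(\nabla u)\in W^{1,2}(B_{R/2};\mathbb{R}^n)$ and that \eqref{weighted} holds.

It remains to remove the initial assumption. The ball was arbitrary, $|V_\gamma(\nabla u)|^2=|\nabla u|^\gamma$, and $W^{1,2}_{\rm loc}\subset L^{2n/(n-1)}_{\rm loc}$. So we have shown that
$$
u\in W^{1,\gamma}_{\rm loc}(\Omega)\quad\Longrightarrow\quad u\in W^{1,\frac{n\gamma}{n-1}}_{\rm loc}(\Omega).
$$
Starting from $\gamma=p$, we pass any finite exponent in finitely many steps.
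\end{proof}

\subsection{Fractional differentiability of the gradient}

\begin{proof}[Proof of Theorem \ref{th3}]
Since $\gamma\ge2$, \eqref{mono} gives
$$
|a-b|^\gamma\le(|a|+|b|)^{\gamma-2}|a-b|^2\le C|V_\gamma(a)-V_\gamma(b)|^2.
$$
Let $W=V_\gamma(\nabla u)$. Apply Lemma \ref{emb} on $B_{R/2}$ to the components of $W$, with $r=\ell=2$ and $\sigma=\alpha\gamma<2$. This yields
$$
[\nabla u]^\gamma_{W^{\alpha,\gamma}(B_{R/2})}\le C\int_{B_{R/2}}\int_{B_{R/2}}\frac{|W(x)-W(y)|^2}{|x-y|^{n+\alpha\gamma}}\,dx\,dy\le C\int_{B_{R/2}}|\nabla W|^2\,dx,
$$
and Theorem \ref{th2} completes the proof.
\end{proof}

\end{document}
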